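# A short proof of cutoff for the random walk on symplectic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that the transvection walk on symplectic forms on $\mathbf F_q^{2n}$ has cutoff at time $n$ with a bounded window. We give a self-contained proof that uses only linear algebra and Fourier analysis on the additive group of alternating matrices. The constants are explicit and independent of $q$, and the lower bound is stronger than the original one.

## 1. Introduction

Let $q$ be a prime power, $n\ge2$, $N=2n$ and $V=\mathbf F_q^N$. Put $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$ and
$$K=\mathrm{Sp}_N(\mathbf F_q)=\{h:h^\top Jh=J\}=\{h:hJh^\top=J\}.$$
A *transvection* is a matrix $I+uv^\top$ with $u,v\ne0$ and $u\cdot v=0$. Fix any transvection $\tau\notin K$. Let $P$, $D$ and $U$ be the uniform probability measures on $K\tau K$, on $\{\mathrm{diag}(\alpha,1,\dots,1):\alpha\ne0\}$ and on $\mathrm{GL}_N(\mathbf F_q)$, respectively. We study the total variation distance
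$$d(t)=\|P^{*t}*D-U\|.$$

**Theorem.** *Let $q$ be any prime power and $c\ge0$ an integer.*

* **(a)** *If $n\ge27$, then $d(n+c)\le 2q^{-1-3c/2}$.*
* **(b)** *If $c\le n$, then $d(n-c)\ge 1-5q^{\,1-c(2c-1)}$.*

In particular $d(n+c)\le2^{-c}$ and $d(n-c)\ge1-10\cdot2^{-c}$, the latter being trivial for $c=0$. These are Theorems 1.1 and 1.2 of He [7], with absolute constants.

### Previous work

He's proof [7] is the only one I know. Its upper bound rests on three inputs:

* Green's character theory of $\mathrm{GL}_N(\mathbf F_q)$ [5];
* the Bannai–Kawanaka–Song decomposition of the functions on $\mathrm{GL}_N/\mathrm{Sp}_N$ [1];
* Hildebrand's character formula and dimension estimates [9].

From these He obtains a hook-length formula for the eigenvalues and estimates a sum over partition-valued functions in three ranges. The formula can also be derived using Macdonald polynomials [8]. The lower bound in [7] is $1-Cq^{1-c}$. It uses the double coset sizes from [1] and a fixed-space estimate of Rudvalis and Shinoda, by way of [9].

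For Hildebrand's walk on $\mathrm{SL}_n(\mathbf F_q)$ with $q$ large, Gurevich and Howe [6] gave another representation-theoretic proof, based on tensor rank.

### What is new

The proof below uses none of these results, and it does not compute the spectrum of the walk. The idea is that a random transvection is a random matrix $I+uv^\top$ conditioned on the event $u\cdot v=0$, which has probability $1/q$. Without the conditioning, an additive character of rank $k$ is multiplied on average by a constant at most $q^{-k}$. The conditioning costs at most a factor $q$, and almost nothing when $k$ is small. This is Lemma 3, and it replaces all of the representation theory. A single count of low-rank matrices then gives both the multiplicity bounds and the lower bound.

Apart from linear algebra and Fourier inversion, we use three textbook facts: $K\subseteq\mathrm{SL}_N$; the formulas for the orders of these two groups; and that two independent, symplectically orthogonal vectors extend to a symplectic basis.

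Several ingredients have precedents. Fourier analysis on alternating forms goes back to Delsarte and Goethals [3]. The principle that rank $k$ gives an eigenvalue of size about $q^{-k}$ appears in [6]. Evra, Kindler and Lifshitz [4] extend functions on $\mathrm{SL}_n$ by zero and filter additive characters by rank. Couteau, Melissaris and Sajith [2] compare a walk on invertible matrices with an additive walk. As in [7, 9], our lower bound comes from the size of the support.

## 2. The walk on alternating matrices

Let $\mathcal A$ be the additive group of alternating $N\times N$ matrices, that is, skew-symmetric matrices with zero diagonal. Put
$$X=\{hJh^\top:h\in\mathrm{SL}_N\}\subset\mathcal A,\qquad x\wedge y=xy^\top-yx^\top.$$
Throughout, $u\in V$ and $v\in V\setminus\{0\}$ are independent and uniform, and
$$g=I+uv^\top,\qquad E=\{u\cdot v=0\}=\{\det g=1\}.$$
Note that $\Pr(E\mid v)=1/q$ for every $v$. For $A\in\mathcal A$ we have $v^\top Av=0$, so
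$$gAg^\top=A+Av\wedge u.\tag{1}$$
Since the stabilizer $K$ of $J$ lies in $\mathrm{SL}_N$,
$$\text{for }A\in X,\qquad gAg^\top\in X\iff E\text{ holds}.\tag{2}$$

For $F:\mathcal A\to\mathbf C$ and $A\in X$, define
$$QF(A)=\mathbb E\big[F(gAg^\top)\big],\qquad TF(A)=\mathbb E\big[F(gAg^\top)\mid E\big].$$
By (2), $T$ is a Markov kernel on $X$. Given $E$, the law of $g$ is invariant under inversion and conjugation. Hence $T$ is symmetric and commutes with the transitive action of $\mathrm{SL}_N$ on $X$.

By (1), a step of $T$ stays at $A$ exactly when $u$ lies on the line $\mathbf F_qAv\subset v^\perp$. This has probability $b=q^{2-N}$. Conditioning the walk to move gives the kernel
$$S=\frac{T-bI}{1-b}.$$
We check that $S$ is He's walk. Let $U_X$ be the uniform measure on $X$.

**Lemma 1.** *We have $d(t)\ge\|S^t(J,\cdot)-U_X\|$, with equality for $t\ge1$.*

*Proof.* Multiplication $\mathrm{SL}_N\times\operatorname{supp}D\to\mathrm{GL}_N$ is a bijection, so $d(t)$ is the distance from $P^{*t}$ to the uniform measure on $\mathrm{SL}_N$. The fibres of $\pi(h)=hJh^\top$ are the cosets $hK$, and $P^{*t}$ is constant on them when $t\ge1$. So it suffices to show that $\pi$ carries $P^{*t}$ to $S^t(J,\cdot)$. Since $\pi(hh')=h\pi(h')h^\top$ and $S$ commutes with the action, it suffices to treat $t=1$.

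Put $w=Jv$, so that $g=I+uw^\top J$. By (1), $g$ is a transvection outside $K$ exactly when $u,w$ are linearly independent and $w^\top Ju=0$. Such pairs extend to symplectic bases, so $K$ permutes them transitively. Replacing $(u,w)$ by $(\kappa u,\kappa w)$, with $\kappa\in K$, conjugates $g$ by $\kappa$.

Thus, given $E$ and $g\notin K$, the matrix $g$ has the law of $\kappa\tau\kappa^{-1}$, while $P$ is the law of $\kappa\tau\kappa'$. Here $\kappa,\kappa'$ are independent and uniform in $K$. These two products have the same image under $\pi$. ∎

## 3. Low-rank matrices and the lower bound

**Lemma 2.** *For $0\le k\le N$, the number $m_k$ of matrices in $\mathcal A$ of rank at most $k$ satisfies*
$$m_k\le4q^{\,kN-k(k+1)/2}=4q^{\binom N2-\binom{N-k}2}.$$

*Proof.* An alternating form of rank at most $k$ descends to $V/R$ for some subspace $R$ of codimension $k$. There are $q^{\binom k2}$ alternating forms on $V/R$, and the number of choices of $R$ is
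$$\prod_{i=1}^k\frac{q^{N-k+i}-1}{q^i-1}\le q^{k(N-k)}\prod_{i\ge1}(1-2^{-i})^{-1}\le4q^{k(N-k)}.\qquad∎$$

**Proof of Theorem (b).** By (1), each step adds a matrix of rank at most $2$. So $S^{n-c}(J,\cdot)$ is supported on at most $m_{N-2c}$ points. On the other hand,
$$|X|=\frac{|\mathrm{SL}_N|}{|K|}=q^{\binom N2-1}\prod_{i=2}^n(1-q^{1-2i})\ge\tfrac56\,q^{\binom N2-1}.$$
Lemmas 1 and 2 give $d(n-c)\ge1-m_{N-2c}/|X|\ge1-5q^{1-\binom{2c}2}$. ∎

## 4. The eigenvalue estimate

Fix a nontrivial additive character $\psi$ of $\mathbf F_q$. The characters of $\mathcal A$ are
$$\chi_B(A)=\psi\Big(\sum_{i<j}A_{ij}B_{ij}\Big),\qquad B\in\mathcal A.$$
In every characteristic, $\chi_B(A)=\chi_A(B)$ and $\chi_B(x\wedge y)=\psi(x\cdot By)$. Exchanging $u$ and $v$ in (1) gives $g^\top Bg=B+Bu\wedge v$. Therefore
$$\chi_B(gAg^\top)=\chi_B(A)\,\psi(Av\cdot Bu)=\chi_{g^\top Bg}(A).\tag{3}$$
The average of $\psi(Av\cdot Bu)$ over $u\in V$ is $1$ if $Av\in\ker B$, and $0$ otherwise. For $A\in X$, the vector $Av$ is uniform on $V\setminus\{0\}$. Hence, on $X$,
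$$Q\chi_B=\theta_{\operatorname{rk}B}\,\chi_B,\qquad\text{where }\ \theta_k=\frac{q^{N-k}-1}{q^N-1}\in[0,q^{-k}].\tag{4}$$

Write $\langle F,G\rangle=\sum_{A\in X}F(A)\overline{G(A)}$. We extend each function $F$ on $X$ by zero to $\mathcal A$, so its Fourier coefficients are $\widehat F(B)=\langle F,\chi_B\rangle$. By (3), (4) and the symmetry of $T$,
$$\mathbb E\big[\widehat F(g^\top Bg)\big]=\langle F,Q\chi_B\rangle=\theta_{\operatorname{rk}B}\,\widehat F(B),\tag{5}$$
$$\mathbb E\big[\widehat F(g^\top Bg)\mid E\big]=\langle F,T\chi_B\rangle=\widehat{TF}(B).\tag{6}$$

Let $W_k$ be the space of functions $F$ on $X$ such that $\widehat F(B)=0$ whenever $\operatorname{rk}B<k$. Since $\operatorname{rk}(g^\top Bg)\le\operatorname{rk}B$, equation (6) shows that $T$ preserves $W_k$. Being symmetric, $T$ also preserves
$$H_k=W_k\cap W_{k+1}^\perp.$$
A function in $H_k$ is determined by its Fourier coefficients of rank $k$, so $\dim H_k\le m_k$.

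No alternating matrix has rank $1$, so $W_2$ is the space of functions with mean zero. Also $W_{N+1}=0$. Thus
$$\mathbf C^X=\{\text{constants}\}\oplus H_2\oplus\dots\oplus H_N.\tag{7}$$

**Lemma 3.** *Every eigenvalue $\lambda$ of $T$ on $H_k$ satisfies*
$$\text{(i)}\quad 0\le\lambda\le q^{1-k},\qquad\qquad\text{(ii)}\quad\lambda\le q^{-k}+2q^{k-N}.$$

*Proof.* Let $TF=\lambda F$ with $0\ne F\in H_k$.

(i) Since $F$ vanishes off $X$ and $\Pr(E)=1/q$, (2) gives $TF=q\,QF$ on $X$. By Fourier inversion and (4),
$$\lambda\langle F,F\rangle=q\langle QF,F\rangle=\frac q{|\mathcal A|}\sum_{\operatorname{rk}B\ge k}\theta_{\operatorname{rk}B}\,|\widehat F(B)|^2.$$
By Parseval's identity, the right side lies between $0$ and $q^{1-k}\langle F,F\rangle$.

(ii) As in the proof of Gershgorin's theorem, choose $B$ of rank $k$ for which $M=|\widehat F(B)|$ is largest. Then $M>0$. Consider the random variable
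$$Z=\widehat F(g^\top Bg)=\widehat F(B+Bu\wedge v).$$
We have $|Z|\le M$, because $g^\top Bg$ has rank at most $k$ and $\widehat F$ vanishes in ranks below $k$.

Conditioning on $E$ leaves the law of $v$ unchanged and makes $u$ uniform on $v^\perp$ instead of $V$. Suppose that $v\notin\operatorname{im}B=(\ker B)^\perp$. Then $v^\perp+\ker B=V$, so $Bu$ is uniform on $\operatorname{im}B$ in either case. Given such a $v$, the conditioning therefore does not change the law of $Z$. By (5) and (6),
$$|\lambda-\theta_k|\,M=\big|\,\mathbb E[Z\mid E]-\mathbb E[Z]\,\big|\le2M\Pr(v\in\operatorname{im}B)\le2Mq^{k-N}.$$
Divide by $M$ and use $\theta_k\le q^{-k}$. ∎

## 5. The upper bound

**Proof of Theorem (a).** Let $2\le k\le N$. An eigenvalue of $S$ on $H_k$ has the form $\phi=(\lambda-b)/(1-b)$, with $\lambda$ as in Lemma 3. Since $0\le\lambda\le1$ and $b\le\frac12$, we have $-2b\le\phi\le\lambda$. Also $2b=2q^{2-N}\le\min(q^{3-k},2q^{k-N})$. So Lemma 3 gives
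$$|\phi|\le\beta_k:=q^{-k}\min\big(q^3,\ 1+2q^{2k-N}\big).$$

We claim that, for $N\ge54$,
$$m_k\beta_k^N\le8q^{-k}\qquad\text{and}\qquad\beta_k^2\le q^{-3}.\tag{8}$$

* If $k\le N/3$, then $(1+2q^{2k-N})^N\le\exp(N2^{1-N/3})\le2$. By Lemma 2, $m_k\beta_k^N\le8q^{-k(k+1)/2}\le 8q^{-k}$. Also $\beta_k^2\le2q^{-4}\le q^{-3}$.
* If $k>N/3$, then $k\ge19$. By Lemma 2, $m_k\beta_k^N\le4q^{3N-k(k+1)/2}\le4q^{9k-10k}=4q^{-k}$. Also $\beta_k^2\le q^{6-2k}\le q^{-3}$.

Finally, take $t=n+c$, so that $2t=N+2c$. The kernel $S$ is symmetric and invariant under a transitive group. So Lemma 1 and Cauchy–Schwarz give the usual bound
$$4d(t)^2\le|X|\sum_{A\in X}\Big(S^t(J,A)-\frac1{|X|}\Big)^2=|X|\,S^{2t}(J,J)-1=\operatorname{tr}S^{2t}-1.$$
By (7) and (8),
$$\operatorname{tr}S^{2t}-1\le\sum_{k=2}^Nm_k\beta_k^{N+2c}\le8q^{-3c}\sum_{k\ge2}q^{-k}\le16q^{-2-3c}.$$
Hence $d(n+c)\le2q^{-1-3c/2}$. ∎
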